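\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\defeq}{\mathrel{\triangleq}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\Erev}{E_{\mathrm{rev}}}
\newcommand{\Ssync}{S_{\mathrm{sync}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Zero-Rate Reliability of Channels \\ with Synchronization Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best error exponent of a discrete memoryless channel at vanishing rate has
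been known since the 1960s. We study the same quantity for channels that delete
and duplicate symbols, focusing on the Poisson-repeat channel followed by an
arbitrary discrete memoryless channel.

If the code must also tolerate a vanishing density of segment reversals, we find
the exponent exactly, as a single-letter formula. Without reversals, we give an
exact multi-letter formula and single-letter bounds that differ by a factor of
at most $4/3$. The single-letter results extend to the deletion channel as the
deletion probability tends to one. We also show that, unlike in the memoryless
case, the exponent for an arbitrarily large fixed number of messages can be
strictly larger than the exponent at vanishing rate.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A communication system can exchange rate for reliability. The most that this
exchange can yield is the zero-rate exponent, the limit of the best error
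exponent as the rate tends to zero. For a discrete memoryless channel (DMC), it
is the largest average Bhattacharyya distance between two independent and
identically distributed input symbols \cite{gallager65,sgb67}.

That formula rests on comparing codewords position by position. When symbols are
deleted and duplicated, the receiver no longer knows which input produced which
output, and two codewords may be confused along any monotone alignment of their
time axes. A good code must protect against all alignments at once. A converse
must find a good alignment in a code about which nothing is known except its
size. To our knowledge, the zero-rate exponent has not been determined for the
deletion channel or for the Poisson-repeat channel, the two standard models in
which symbols are lost.

In this paper, we reduce the question to a geometric one about time warpings of
stationary sequences, and we treat the latter by a volume argument.

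\subsection{Related Work}

The coding theorem for channels with synchronization errors is due to
Dobrushin~\cite{dobrushin67}. Mitzenmacher and Drinea~\cite{md06} introduced the
Poisson-repeat channel to study the deletion channel at high deletion
probability. Most later work on these channels concerns capacity; see the
survey~\cite{cr21}.

Two upper bounds on the zero-rate exponent follow from earlier results. First,
telling the receiver how often each symbol was repeated produces a memoryless
channel, for which Berlekamp's converse~\cite{sgb67} is available. For the
noiseless binary Poisson-repeat channel with mean $\mu$, this gives $\mu/2$.
Second, Guruswami, He, and Li~\cite{ghl23} showed that every binary code of
positive rate has two codewords with a common subsequence of relative length
bounded away from $1/2$. Hamai~\cite{hamai26} recently obtained the optimal
constant $2-\sqrt2$. Deleting all symbols outside this subsequence improves the
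bound to $(\sqrt2-1)\mu\approx0.414\mu$. We know of no better bound.

Our proofs borrow several ideas from the study of longest common subsequences.
Periodic words with widely separated periods appear in Bukh and
Zhou~\cite{bz16}. Bukh, Guruswami, and H{\aa}stad~\cite{bgh17} used them as
inner codewords, and our code follows their concatenation scheme. Finding two
codewords with equal local statistics is a step in \cite{ghl23,hamai26}. Our
volume arguments are weighted, continuous versions of two labeling arguments for
permutations: the proof of the Erd\H{o}s--Szekeres theorem
in~\cite{seidenberg59}, and the lemma of Beame and Huynh-Ngoc~\cite{bh08} that
among three permutations of length $n$, two have a common subsequence of length
$n^{1/3}$. The similarity measure that we need is closely related to the
square-root-velocity functional of elastic shape analysis~\cite{srivastava11}.

\subsection{Summary of Results}

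We first consider codes that must also withstand rare reversals, in which a
segment of the codeword is read backward. For the Poisson-repeat channel
followed by any DMC, we determine the zero-rate exponent exactly in the limit of
vanishing reversal density. For $q$ symbols and no substitution noise, it is
$\mu(1-q^{-1/2})$.

We then turn to the channel without reversals. Here we obtain an exact
multi-letter formula, but we do not evaluate it. Instead, we bound it by
single-letter expressions that are within a factor $4/3$ of each other. For $q$
symbols and no substitution noise, the exponent lies between $\mu(1-q^{-1/2})$
and $\mu(1-q^{-2/3})$. For $q=2$, these values are approximately $0.293\mu$ and
$0.370\mu$.

\subsection{Organization}

Section~\ref{sec:model} defines the channel and the exponents, and
Section~\ref{sec:main} states the results. The lower bounds are proved in
Section~\ref{sec:lower}. Section~\ref{sec:upper} reduces the upper bounds to two
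inequalities for ergodic sequences, which are proved in
Section~\ref{sec:volume}. The appendix contains an estimate for the deletion
channel.

\section{Channel Model and Problem Statement}
\label{sec:model}

Let $W$ be a DMC with finite input alphabet $\mc{X}$ and finite output alphabet
$\mc{Y}$. The channel replaces symbol $x[t]$ of its input by $\msf{s}[t]$
copies, where $\msf{s}[1],\msf{s}[2],\dots$ are independent and identically
distributed. Each copy then passes independently through $W$. The receiver sees
the concatenation of the results. We write $V(z|x)$ for the probability of the
output word $z$ given the input word $x$.

We consider two laws for $\msf{s}[t]$, both with mean $\mu>0$. In the
\emph{Poisson-repeat channel}, $\msf{s}[t]$ is Poisson. In the \emph{deletion
channel}, it is Bernoulli, so that the deletion probability is $1-\mu$.

The reverse of a word $u$ is denoted by $\check u$. A \emph{reversal pattern} is
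a collection of disjoint intervals of positions. It acts on a codeword, before
transmission, by reversing the symbols within each interval. Neither encoder nor
decoder knows the pattern. Let $P_e(n,M,\gamma)$ be the smallest error
probability of a code with $M$ codewords of length $n$, where the error
probability is maximized over messages and over patterns with at most $\gamma n$
intervals. The case $\gamma=0$ is the channel without reversals.

\begin{definition}
For $R>0$ and $\gamma\geq0$, let
\[
E(R,\gamma)\defeq\limsup_{n\to\infty}
-\frac1n\ln P_e\bigl(n,\lceil e^{nR}\rceil,\gamma\bigr).
\]
The \emph{zero-rate exponents} without and with reversals are
\[
E_0\defeq\lim_{R\downarrow0}E(R,0),
\qquad
\Erev\defeq\lim_{\gamma\downarrow0}\lim_{R\downarrow0}E(R,\gamma).
\]
\end{definition}

The limits exist by monotonicity, and $\Erev\leq E_0$. The Bhattacharyya
coefficients of two symbols and of two words are
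\[
B(a,b)\defeq\sum_{y\in\mc{Y}}\sqrt{W(y|a)W(y|b)},
\qquad
\rho(u,v)\defeq\sum_z\sqrt{V(z|u)V(z|v)}.
\]

We identify a word $u$ of length $n$ with the step function
$u(s)\defeq u[\lceil s\rceil]$ on $(0,n]$. A \emph{segment} is the restriction
of such a function to an interval with real endpoints, and $\abs{u}$ denotes its
length. An \emph{alignment} of segments $u$ and $v$ is a finite list of pairs of
intervals $(I_f,I'_f)$ with two properties. Each of the sequences $(I_f)$ and
$(I'_f)$ is increasing and nonoverlapping. Moreover, $u$ equals a constant $a_f$
on $I_f$, and $v$ equals a constant $b_f$ on $I'_f$. The \emph{similarity} of $u$
and $v$ is
\[
\sigma(u,v)\defeq\sup\sum_f B(a_f,b_f)\sqrt{\abs{I_f}\abs{I'_f}},
\]
with the supremum over all alignments.

The similarity is symmetric, is unchanged when both arguments are reversed, and
scales linearly when both are stretched by the same factor. We use four further
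facts.
\begin{enumerate}
\item[F1.] Splitting $I_f$ and $I'_f$ in equal proportions does not change the
value of an alignment.
\item[F2.] Any set of pairs with $\sum_f\abs{I_f}\leq\xi$ and
$\sum_f\abs{I'_f}\leq\xi'$ contributes at most $\sqrt{\xi\xi'}$, by the
Cauchy--Schwarz inequality.
\item[F3.] Under concatenation, $\sigma(uu',vv')\geq\sigma(u,v)+\sigma(u',v')$.
\item[F4.] Removing length $\xi$ from one end of $u$ lowers $\sigma(u,v)$ by at
most $\sqrt{\xi\abs{v}}$. This follows from F1 and F2.
\end{enumerate}

\section{Main Results}
\label{sec:main}

For a distribution $P$ on $\mc{X}$, define
\begin{align*}
S_2(P)&\defeq\Bigl(\sum_{a,b}P(a)P(b)B(a,b)^2\Bigr)^{1/2},\\
S_3(P)&\defeq\Bigl(\sum_{a,b,c}P(a)P(b)P(c)B(a,b)B(b,c)B(c,a)\Bigr)^{1/3}.
\end{align*}
Let $S_2$ and $S_3$ be their minima over $P$. Our first result determines the
exponent with reversals.

\begin{theorem}
\label{thm:rev}
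For the Poisson-repeat channel with any mean $\mu$ and any DMC $W$,
\[
\Erev=\mu(1-S_2).
\]
\end{theorem}

Next, consider the channel without reversals. Let $\nu$ be a stationary ergodic
law on $\mc{X}^{\Z}$, and let $\msf{u}$ and $\msf{v}$ be independent blocks of
length $L$ drawn from $\nu$. Define
\[
g(\nu)\defeq\lim_{L\to\infty}\frac{\E\,\sigma(\msf{u},\msf{v})}{L},
\qquad
\check g(\nu)\defeq\lim_{L\to\infty}\frac{\E\,\sigma(\msf{u},\check{\msf{v}})}{L}.
\]
By F3 and Fekete's lemma, both limits exist and equal the suprema over $L$. Both
lie in $[0,1]$.

\begin{theorem}
\label{thm:plain}
For the Poisson-repeat channel with any mean $\mu$ and any DMC $W$,
\[
E_0=\mu\bigl(1-\inf_\nu g(\nu)\bigr),
\]
where the infimum is over stationary ergodic laws. Moreover,
\[
\mu(1-S_2)\leq E_0\leq\mu(1-S_3).
\]
\end{theorem}

To compare the two bounds, consider the matrix with entries
$\sqrt{P(a)P(b)}B(a,b)$. It is positive semidefinite with trace one. If
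$\lambda_i$ are its eigenvalues, then $S_k(P)^k=\sum_i\lambda_i^k$ for $k=2,3$.
The Cauchy--Schwarz inequality gives $(\sum_i\lambda_i^2)^2\leq\sum_i\lambda_i^3$,
and hence $S_3\geq S_2^{4/3}$. Since $1-s^{4/3}\leq\frac43(1-s)$, we obtain the
following corollary.

\begin{corollary}
For the Poisson-repeat channel with any mean $\mu$ and any DMC $W$,
\[
\mu(1-S_2)\leq E_0\leq\tfrac43\,\mu(1-S_2).
\]
\end{corollary}

The single-letter results also describe the deletion channel when most symbols
are deleted.

\begin{theorem}
\label{thm:del}
For the deletion channel with deletion probability $1-\mu\geq1/2$ and any
DMC~$W$,
\begin{align*}
\mu(1-S_2)&\leq\Erev\leq\mu(1-S_2)+10\mu^{4/3},\\
\mu(1-S_2)&\leq E_0\leq\mu(1-S_3)+10\mu^{4/3}.
\end{align*}
\end{theorem}

\begin{remark}
A receiver that knows all $\msf{s}[t]$ sees a memoryless channel. In the Poisson
case, its Bhattacharyya distance is $\mu(1-B(a,b))$. The memoryless zero-rate
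formula then reads $\mu(1-\Ssync)$, where
$\Ssync\defeq\min_P\sum_{a,b}P(a)P(b)B(a,b)$. The last sum is at most
$\max_i\lambda_i$, which is less than $S_3(P)$ unless $S_3(P)=1$. Thus
Theorem~\ref{thm:plain} strictly improves on the memoryless bound whenever $W$
has two distinct rows.
\end{remark}

For a DMC with finite zero-rate exponent, the best exponent for $M$ messages
converges to the zero-rate exponent as $M\to\infty$~\cite{sgb67}. The next
example shows that this fails here.

\begin{example}
Consider the Poisson-repeat channel with $q\geq2$ symbols and no substitution
noise. Then $S_2=q^{-1/2}$ and $S_3=q^{-2/3}$, so that $E_0\leq\mu(1-q^{-2/3})$.

Fix $M$ and let $n=K^{M+1}$ with $K\to\infty$. Codeword $j\in\{1,\dots,M\}$
cycles through the alphabet in runs of length $K^j$. The decoder declares the
largest $j$ for which the output has at most $n/K^j$ runs. The channel cannot
increase the number of runs. Hence message $j$ is decoded incorrectly only if
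$j<M$ and the output has at most $r\defeq n/K^{j+1}$ runs.

In that event, the input can be divided into $r$ intervals, in each of which
only one symbol value survives. There are at most $\binom{n+r}{r}q^r=e^{o(n)}$
choices of intervals and values. For each choice, at most $n/q+rK^j=n/q+o(n)$
positions carry the chosen values, and all others must be deleted. The error
probability is therefore at most $e^{-\mu(1-1/q)n+o(n)}$. Every fixed number of
messages thus admits the exponent $\mu(1-1/q)$, which is strictly larger
than~$E_0$.
\end{example}

\section{Proof of the Lower Bounds}
\label{sec:lower}

We use a concatenated code whose inner words have small similarity on all pairs
of segments. Say that two words of length $L$ are \emph{$(S,\delta)$-separated}
if
\begin{equation}
\label{eq:sep}
\sigma(u,v)\leq S\,\frac{\abs{u}+\abs{v}}{2}+\delta L
\end{equation}
for every segment $u$ of the first and every segment $v$ of the second. Call $S$
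\emph{admissible} if, for every $J$ and every $\delta>0$, there are words
$w_1,\dots,w_J$ of equal length that are pairwise $(S,\delta)$-separated. Call
$S$ \emph{strongly admissible} if they can be chosen so that $w_i$ and
$\check w_j$ are also $(S,\delta)$-separated for all $i\neq j$.

\begin{lemma}
\label{lem:periodic}
If $P$ has rational entries, then $S_2(P)$ is strongly admissible.
\end{lemma}

\begin{proof}
Take a word of some length $Q$ with symbol frequencies $P$, and let $K$ be a
large integer. To form $w_j$, replace each symbol by a stretch of $K^j$ copies,
and repeat the result periodically to length $L\defeq QK^{J+1}$.

Let $i<j$, and let $u$ and $v$ be segments of $w_i$ and $w_j$, each possibly
reversed. Put $\beta(c)\defeq\sum_aP(a)B(a,c)^2$. By F1, we may divide an
alignment of $u$ and $v$ into groups according to the stretches of $w_j$.
Suppose that stretch $k$ has symbol $c_k$ and occupies length $\xi'_k\leq K^j$
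in $v$, and that its group spans an interval of length $\xi_k$ in $u$.

Since $w_i$ has period $QK^i$, the integral of $B(u(s),c_k)^2$ over this
interval is at most $\beta(c_k)\xi_k+QK^i$. By the Cauchy--Schwarz inequality,
the group contributes at most
\[
\sqrt{\xi'_k\bigl(\beta(c_k)\xi_k+QK^i\bigr)}
\leq\sqrt{\xi_k\,\beta(c_k)\xi'_k}+\sqrt{QK^{i+j}}.
\]
There are at most $L/K^j$ groups, and $\sum_k\xi_k\leq\abs{u}$. Since $w_j$ has
period $QK^j\leq L/K$, we also have
$\sum_k\beta(c_k)\xi'_k\leq S_2(P)^2\abs{v}+L/K$. A second use of the
Cauchy--Schwarz inequality gives
\[
\sigma(u,v)\leq S_2(P)\sqrt{\abs{u}\abs{v}}+L/\sqrt K+L\sqrt{Q/K}.
\]
This implies \eqref{eq:sep} once $K\geq4Q/\delta^2$.
\end{proof}

The next lemma provides a second source of inner words. It will also be used in
the converse.

\begin{lemma}
\label{lem:ergodic}
Let $\nu$ be stationary and ergodic, let $\delta>0$, and put
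$k\defeq\lceil3/\delta\rceil$. Let $\msf{u},\msf{v}$ be independent blocks of
length $L=kN$ drawn from $\nu$. With probability tending to one as $N\to\infty$,
the words $\msf{u},\msf{v}$ are $(g(\nu),\delta)$-separated and the words
$\msf{u},\check{\msf{v}}$ are $(\check g(\nu),\delta)$-separated. In particular,
$g(\nu)$ is admissible.
\end{lemma}

\begin{proof}
Let $\msf{x}$ have law $\nu$. Let $\msf{y}$ be independent of $\msf{x}$, with law
either $\nu$ or the time reversal of $\nu$. Write $g$ for $g(\nu)$ or
$\check g(\nu)$ accordingly. For positive integers $a,b$, put
$F(a,b)\defeq\E\,\sigma(\msf{x}(0,a],\msf{y}(0,b])$.

We have $F(a,b)=F(b,a)$. In the first case this follows by exchanging the two
words, and in the second by exchanging and reversing them. Therefore, by F3,
\[
2F(a,b)=F(a,b)+F(b,a)\leq F(a+b,a+b)\leq g\,(a+b).
\]

By F2, F3, and Kingman's subadditive ergodic theorem~\cite{kingman68}, the
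sequence $\sigma(\msf{x}(0,aN],\msf{y}(0,bN])/N$ converges almost surely and in
mean. By F4, the limit is invariant under a shift of $\msf{x}$ alone and under a
shift of $\msf{y}$ alone. Since the two sequences are independent and ergodic,
the limit is constant. By the last display, it is at most $g\,(a+b)/2$.

There are at most $k^4$ pairs of nonempty intervals in $(0,L]$ with endpoints in
$N\Z$. By stationarity, with probability tending to one, all corresponding pairs
of segments satisfy $\sigma(u,v)\leq g\,(\abs{u}+\abs{v})/2+N$. Any segment can
be enlarged to one with endpoints in $N\Z$ by adding length at most $2N$. Hence
all pairs of segments satisfy $\sigma(u,v)\leq g\,(\abs{u}+\abs{v})/2+3N$, and
$3N\leq\delta L$. Admissibility follows by drawing $J$ independent blocks and
applying the union bound.
\end{proof}

For words with long runs, the similarity controls the Bhattacharyya coefficient.

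\begin{lemma}
\label{lem:bcupper}
For either channel, if $u,v\in\mc{X}^n$ have at most $r$ runs each, then
\[
\rho(u,v)\leq2\binom{\lfloor e\mu n\rfloor+r}{r}^{2}
e^{-\mu(n-\sigma(u,v))}.
\]
\end{lemma}

\begin{proof}
Both channels satisfy $\E\,\tau^{\msf{s}[t]}\leq e^{\mu(\tau-1)}$ for
$\tau\geq0$. By the Chernoff bound, the output is longer than $e\mu n$ with
probability at most $e^{-\mu n}$. Such outputs therefore contribute at most
$e^{-\mu n}$ to $\rho(u,v)$. Also by the Chernoff bound, a run of length $\ell$
produces exactly $k$ output symbols with probability at most
\begin{equation}
\label{eq:point}
e^{-\mu\ell}(e\mu\ell/k)^k,
\end{equation}
where the last factor is one for $k=0$.

Let $\ell_i$ and $\ell'_i$ be the run lengths of $u$ and $v$. Expand $V(z|u)$
and $V(z|v)$ as sums over the vectors $(k_i)$ and $(k'_i)$ that count the output
symbols of each run. Bound the square root of each sum by the sum of the square
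roots. It suffices to show that each pair of vectors with the same total
contributes at most $e^{-\mu(n-\sigma(u,v))}$ after summation over $z$, because
at most $\binom{\lfloor e\mu n\rfloor+r}{r}$ vectors have total at most $e\mu n$.

The two vectors define two partitions of the output positions into intervals.
Suppose that part $f$ of their common refinement has size $\kappa_f$ and comes
from run $i$ of $u$ and run $i'$ of $v$, with symbols $a_f$ and $b_f$. Put
\[
\xi_f\defeq\ell_i\kappa_f/k_i,\qquad\xi'_f\defeq\ell'_{i'}\kappa_f/k'_{i'}.
\]
These are the interval lengths of an alignment of $u$ and $v$. By
\eqref{eq:point}, the contribution of the two vectors is at most
\[
e^{-\mu n}\prod_f
\biggl(\frac{e\mu B(a_f,b_f)\sqrt{\xi_f\xi'_f}}{\kappa_f}\biggr)^{\kappa_f}
\leq\exp\Bigl(-\mu n+\mu\sum_fB(a_f,b_f)\sqrt{\xi_f\xi'_f}\Bigr),
\]
where we used $(ec/\kappa)^\kappa\leq e^c$. The last sum is at most
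$\sigma(u,v)$.
\end{proof}

We now show that, for either channel, $\Erev\geq\mu(1-S)$ if $S$ is strongly
admissible. The same argument with $\gamma=0$ shows that $E_0\geq\mu(1-S)$ if $S$
is admissible.

\emph{Encoding:} Fix $\varepsilon\in(0,1)$ and an integer $J$ with
$J^\varepsilon\geq32$. Take inner words $w_1,\dots,w_J$ as in the definition,
with $\delta=\varepsilon$. Stretch each of them by the factor
$\lceil1/\varepsilon\rceil$, which preserves \eqref{eq:sep}, and let $L$ be their
resulting length.

For the outer code, say that $c,c'\in\{1,\dots,J\}^m$ \emph{conflict} if $\pi c$
and $\pi'c'$ have a common subsequence of length $\lceil\varepsilon m\rceil$ for
some reversal patterns $\pi,\pi'$ with any number of intervals. Reversal
patterns induce at most $2^m$ permutations of the $m$ positions, since each is
described by a partition into intervals. Hence each word conflicts with at most
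$16^mJ^{(1-\varepsilon)m}$ words, including itself. A greedy choice yields $2^m$
words no two of which conflict.

Replace each outer symbol $j$ by the block $w_j$. The block length is $n=mL$.
For $R<(\ln2)/L$ and large $m$, we can keep $M=\lceil e^{nR}\rceil$ of these
codewords. Assume that $\gamma\leq\varepsilon/(2L)$.

\emph{Decoding:} The receiver maximizes the likelihood jointly over messages and
allowed reversal patterns, and it declares the maximizing message.

\emph{Error Analysis:} Let $u$ and $v$ be obtained from two different codewords
by allowed patterns. Cut each codeword at its block boundaries and at the at
most $2\gamma n\leq\varepsilon m$ endpoints of its reversed intervals. This
divides each of $u$ and $v$ into at most $2m$ pieces. Each piece is a possibly
reversed segment of some $w_j$, and we label it by $j$. At most $2\varepsilon m$
pieces of each word are shorter than a block. The labels of the other pieces
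form a subsequence of $\pi c$, where $c$ is the outer codeword and $\pi$ is a
reversal pattern.

Take an alignment of $u$ and $v$. By F1, we may assume that each of its
intervals lies in a single piece. Call a pair of pieces a \emph{cell} if the
alignment matches them. The cells form a chain in the coordinatewise order, so
there are at most $4m$ of them. Different cells use nonoverlapping spans of $u$
and of $v$. By \eqref{eq:sep}, the cells with two different labels contribute at
most $Sn+4\varepsilon n$ in total.

View the cells with equal labels as edges of a bipartite graph on the pieces. A
matching in this graph is strictly increasing in both coordinates. At most
$4\varepsilon m$ of its edges involve a short piece. Fewer than $\varepsilon m$
remain, because the outer codewords do not conflict. By K\H{o}nig's theorem, at
most $5\varepsilon m$ pieces meet all edges of the graph. By F2, these cells
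contribute at most $2\sqrt{5\varepsilon}\,n$. Altogether,
\begin{equation}
\label{eq:codesim}
\sigma(u,v)\leq(S+9\sqrt\varepsilon)n.
\end{equation}

Each of $u$ and $v$ has at most $\varepsilon n+2\gamma n\leq2\varepsilon n$ runs.
The binomial coefficient in Lemma~\ref{lem:bcupper} is thus at most
$e^{n\phi(\varepsilon)}$, where
$\phi(\varepsilon)\defeq2\varepsilon\ln(e+e^2\mu/(2\varepsilon))$. A pattern is
determined by its sets of left and right endpoints, so there are at most
$e^{2nh(\gamma)}$ allowed patterns, where $h$ is the binary entropy in nats. The
Bhattacharyya bound, the union bound, and \eqref{eq:codesim} now give
\[
E(R,\gamma)\geq\mu(1-S-9\sqrt\varepsilon)-2\phi(\varepsilon)-R-2h(\gamma).
\]
Letting $R$, then $\gamma$, and then $\varepsilon$ tend to zero proves the claim.

By Lemma~\ref{lem:periodic} and the continuity of $S_2(P)$, we conclude that
$E_0\geq\Erev\geq\mu(1-S_2)$. By Lemma~\ref{lem:ergodic}, also
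$E_0\geq\mu(1-\inf_\nu g(\nu))$. These are all the lower bounds in
Theorems~\ref{thm:rev}, \ref{thm:plain}, and~\ref{thm:del}.\hfill\IEEEQED

\section{Proof of the Upper Bounds}
\label{sec:upper}

We show that every code of positive rate has two codewords that can be aligned
to look like independent samples of a common ergodic source. The symmetry of
this pair is what lets us bound its error probability by a Bhattacharyya
coefficient. Throughout, put $\eta\defeq0$ for the Poisson-repeat channel and
$\eta\defeq10\mu^{4/3}$ for the deletion channel with $\mu\leq1/2$.

\begin{lemma}
\label{lem:bclower}
For all $u,v\in\mc{X}^L$,
\[
-\ln\rho(u,v)\leq\mu\bigl(L-\sigma(u,v)\bigr)+\eta L.
\]
\end{lemma}

\begin{proof}
The deletion channel is treated in Appendix~\ref{apx:deletion}. The
Poisson-repeat channel samples its input at the points of a Poisson process of
rate $\mu$, so it is defined on arbitrary segments. The output for a
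concatenation is a function of the outputs for its parts. By data processing,
\begin{equation}
\label{eq:supermult}
\rho(uu',vv')\geq\rho(u,v)\rho(u',v').
\end{equation}
For constant segments with symbols $a,b$ and lengths $\xi,\xi'\geq0$, the
coefficient is
\[
e^{-\mu(\xi+\xi')/2}\sum_{k\geq0}\frac{(\mu B(a,b)\sqrt{\xi\xi'})^k}{k!}
=\exp\Bigl(-\mu\frac{\xi+\xi'}{2}+\mu B(a,b)\sqrt{\xi\xi'}\Bigr).
\]
Given an alignment, pair all unused intervals with empty ones and multiply these
coefficients using \eqref{eq:supermult}. Taking the supremum over alignments
proves the lemma.
\end{proof}

Fix $R>0$ and $\gamma\geq0$. Choose optimal codes along a sequence of block
lengths for which $-\frac1n\ln P_e$ converges to $E(R,\gamma)$. From now on, $n$
is restricted to this sequence.

To a codeword $x$, associate the stationary law $\nu_x$ of a uniformly random
shift of its periodic extension. The stationary laws on $\mc{X}^{\Z}$ form a
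weakly compact set. Consequently, there is a stationary law $\bar\nu$ with the
following property: every neighborhood of $\bar\nu$ contains $\nu_x$ for at least
$e^{nR/2}$ codewords $x$, for infinitely many $n$. Otherwise, a finite subcover
would bound the code size by a constant times $e^{nR/2}$.

Write $\bar\nu=\int\nu\,\omega(d\nu)$ for the ergodic decomposition. For
$u,v\in\mc{X}^L$, define the symmetric distribution
\[
\Pi(u,v)\defeq\int\nu(u)\nu(v)\,\omega(d\nu),
\]
where $\nu(u)$ is the probability of the block $u$.

\begin{lemma}
\label{lem:pair}
Fix $L$ and $\theta>0$. For infinitely many $n$, there are codewords $x,y$ of two
different messages with the following property. One can select disjoint blocks
$u_1,\dots,u_m$ of $x$ and disjoint blocks $v_1,\dots,v_m$ of $y$, all of length
$L$ and listed from left to right, such that the counts
$T(u,v)\defeq\abs{\{j:(u_j,v_j)=(u,v)\}}$ satisfy
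\begin{equation}
\label{eq:type}
\Bigl\lVert\frac Ln\,T-\Pi\Bigr\rVert_1\leq\theta.
\end{equation}
\end{lemma}

\begin{proof}
Divide the $n$ positions into windows of length $D$, the last possibly shorter.
For each window, record how often each word of length $L$ starts in that window,
reading the codeword cyclically. There are at most
$(D+1)^{\abs{\mc{X}}^L\lceil n/D\rceil}$ records. Fix $D$ so that this number is
less than $e^{nR/2}$ for all large $n$.

For an integer $D'$, let $\Pi_{xy}$ be the joint law of the block of $x$ starting
at $i$ and the block of $y$ starting at $i+d$. Here $i$ is uniform modulo $n$, and
$d$ is independent and uniform on $\{-D',\dots,D'\}$. Then
$\Pi_{xx}=\Psi_{D'}(\nu_x)$, where $\Psi_{D'}$ maps a stationary law to the joint
law of its blocks starting at $0$ and at $d$. The map $\Psi_{D'}$ is weakly
continuous. By the ergodic theorem, $\Psi_{D'}(\bar\nu)\to\Pi$ as $D'\to\infty$.

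Fix $D'\geq8D/\theta$ with $\norm{\Psi_{D'}(\bar\nu)-\Pi}_1<\theta/4$. By the
choice of $\bar\nu$, for infinitely many $n$ at least $e^{nR/2}$ codewords satisfy
$\norm{\Pi_{xx}-\Pi}_1<\theta/4$. Two of them, say $x$ and $y$, have the same
record. Each range $\{i-D',\dots,i+D'\}$ consists of whole windows and at most
$2D$ other positions. Hence $\norm{\Pi_{xy}-\Pi_{xx}}_1\leq2D/D'\leq\theta/4$,
and
\begin{equation}
\label{eq:half}
\norm{\Pi_{xy}-\Pi}_1<\theta/2.
\end{equation}

It remains to realize $\Pi_{xy}$ by ordered blocks. Fix an integer
$N\geq8(D'+L)/\theta$, and divide the positions into sections of length $N$,
discarding the remainder. In each section, independently, choose a uniform
residue modulo $L$ and a uniform offset $d\in\{-D',\dots,D'\}$. Exclude the first
and last $D'+L$ positions of the section. For every remaining position $i$ with
the chosen residue, select the block of $x$ at $i$ and the block of $y$ at $i+d$.

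The selected blocks stay inside their sections, so they are disjoint and
ordered. The mean of $(L/n)T$ differs from $\Pi_{xy}$ only through the excluded
and discarded positions, and thus by at most $\theta/4+N/n$ in norm. Each entry
of $(L/n)T$ has variance $O(1/n)$, because the sections are independent.
Together with \eqref{eq:half}, this shows that some choice satisfies
\eqref{eq:type} when $n$ is large.
\end{proof}

We next bound the error probability of this pair. By \eqref{eq:type}, at most
$\theta n$ positions of each codeword lie outside the selected blocks. They are
all deleted with probability at least $p_0^{\theta n}$, where $p_0>0$ is the
probability that $\msf{s}[t]=0$. Therefore,
\begin{align}
P_e&\geq\frac12\sum_z\min\{V(z|x),V(z|y)\}\nonumber\\
&\geq\frac12\,p_0^{\theta n}\sum_{z_1,\dots,z_m}
\min\Bigl\{\prod_jV(z_j|u_j),\prod_jV(z_j|v_j)\Bigr\}.
\label{eq:two}
\end{align}

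For blocks $u,v$, draw $\msf{z}$ from the distribution
$\sqrt{V(z|u)V(z|v)}/\rho(u,v)$, and let
$\msf{l}(u,v)\defeq\ln\bigl(V(\msf{z}|u)/V(\msf{z}|v)\bigr)$. This variable has
finite variance, since $\sqrt{ab}\ln^2(a/b)$ is at most a constant times $a+b$.
Its mean $\Lambda(u,v)$ satisfies $\Lambda(u,v)=-\Lambda(v,u)$. With independent
variables $\msf{l}_j$ distributed as $\msf{l}(u_j,v_j)$, the last sum in
\eqref{eq:two} equals
\[
\Bigl(\prod_j\rho(u_j,v_j)\Bigr)\,
\E\exp\Bigl(-\frac12\Bigl\lvert\sum_j\msf{l}_j\Bigr\rvert\Bigr).
\]

Since $\Pi$ is symmetric, $\sum_{u,v}\Pi(u,v)\Lambda(u,v)=0$. By
\eqref{eq:type}, it follows that
$\E\abs{\sum_j\msf{l}_j}\leq C(\theta n+\sqrt n)$, where $C$ depends only on $L$
and the channel. Apply Jensen's inequality, let $n\to\infty$ along the lengths
given by Lemma~\ref{lem:pair}, and then let $\theta\to0$. This yields
\begin{equation}
\label{eq:block}
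E(R,\gamma)\leq-\frac1L\sum_{u,v}\Pi(u,v)\ln\rho(u,v).
\end{equation}
Now apply Lemma~\ref{lem:bclower} and let $L\to\infty$. By dominated convergence,
\begin{equation}
\label{eq:forward}
E(R,\gamma)\leq\mu\Bigl(1-\int g(\nu)\,\omega(d\nu)\Bigr)+\eta.
\end{equation}

If $\gamma>0$ and $L\geq1/\gamma$, then reversing each selected block of $y$ is
an allowed pattern. Reversing both input and output leaves $V$ unchanged, so
\[
\Lambda(u,\check v)=\Lambda(\check u,v)=-\Lambda(v,\check u).
\]
The mean is again antisymmetric in $(u,v)$. Hence \eqref{eq:block} also holds
with $\rho(u,\check v)$ in place of $\rho(u,v)$, and
\begin{equation}
\label{eq:backward}
E(R,\gamma)\leq\mu\Bigl(1-\int\check g(\nu)\,\omega(d\nu)\Bigr)+\eta
\qquad\text{for }\gamma>0.
\end{equation}

The following lemma is proved in Section~\ref{sec:volume}.

\begin{lemma}
\label{lem:volume}
If $\nu$ is stationary and ergodic with one-symbol marginal $P$, then
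\[
g(\nu)\,\check g(\nu)\geq S_2(P)^2
\qquad\text{and}\qquad
g(\nu)\geq S_3(P).
\]
\end{lemma}

For $\gamma=0$, inequality \eqref{eq:forward} and Lemma~\ref{lem:volume} give
\[
E_0\leq\mu\bigl(1-\inf_\nu g(\nu)\bigr)+\eta\leq\mu(1-S_3)+\eta.
\]
For $\gamma>0$, average \eqref{eq:forward} and \eqref{eq:backward}. Since
$(g+\check g)/2\geq\sqrt{g\check g}\geq S_2$, we obtain
$\Erev\leq\mu(1-S_2)+\eta$. These are all the upper bounds in
Theorems~\ref{thm:rev}, \ref{thm:plain}, and~\ref{thm:del}.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:volume}}
\label{sec:volume}

We first turn separation of two words into a monotone function on their time
square. We then combine two or three such functions into an injective map and
estimate the volume of its image in two ways.

\begin{lemma}
\label{lem:potential}
Let $u,v\in\mc{X}^L$ be $(g,\delta)$-separated, with $g\in[0,1]$ and $\delta>0$.
For every sufficiently small $\varepsilon>0$, there is a smooth function $H$ on
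$[0,L]^2$ with the following properties.
\begin{enumerate}
\item Both partial derivatives $\partial_1H$ and $\partial_2H$ are positive.
\item $\abs{H(s,t)-g\,(s+t)}\leq3\delta L$.
\item $\partial_1H(s,t)\,\partial_2H(s,t)\geq B(u(s),v(t))^2$ whenever $s$ and
$t$ are at distance more than $\varepsilon$ from~$\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
H_0(s,t)\defeq\sup_{0\leq s'\leq s,\ 0\leq t'\leq t}
\bigl\{g\,(s'+t')+2\sigma\bigl(u(s',s],v(t',t]\bigr)\bigr\}.
\]
The choice $(s',t')=(s,t)$ and inequality \eqref{eq:sep} show that
$0\leq H_0(s,t)-g\,(s+t)\leq2\delta L$. By F4, $H_0$ is continuous. By F3, for
$\xi,\xi'\geq0$,
\begin{equation}
\label{eq:increment}
H_0(s+\xi,t+\xi')\geq H_0(s,t)+2\sigma\bigl(u(s,s+\xi],v(t,t+\xi']\bigr).
\end{equation}
In particular, $H_0$ is nondecreasing in each argument.

Extend $H_0$ to the plane by moving each argument to the nearest point of
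$[0,L]$. Convolve the result with a smooth probability density supported on
$[-\varepsilon,\varepsilon]^2$, and add $\varepsilon(s+t)$. The resulting
function $H$ has properties 1 and 2 when $\varepsilon$ is small.

Let $(s,t)$ be as in property 3, and put $B\defeq B(u(s),v(t))$. For small
$\xi,\xi'>0$, every translate of the rectangle in \eqref{eq:increment} that
enters the convolution lies in the same unit square as $(s,t)$. Hence
$H(s+\xi,t+\xi')-H(s,t)\geq2B\sqrt{\xi\xi'}$. Passing to directional derivatives
gives
\[
\xi\,\partial_1H+\xi'\,\partial_2H\geq2B\sqrt{\xi\xi'}
\qquad\text{for all }\xi,\xi'>0.
\]
The choice $\xi=\partial_2H$ and $\xi'=\partial_1H$ proves property 3.
\end{proof}

Write $g$ and $\check g$ for $g(\nu)$ and $\check g(\nu)$, and fix
$\delta\in(0,1)$. By Lemma~\ref{lem:ergodic} and the ergodic theorem, there are
words $u_1,u_2,u_3$ of some common length $L$ with three properties. They are
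pairwise $(g,\delta)$-separated. The words $u_1$ and $\check u_2$ are
$(\check g,\delta)$-separated. Finally, all their symbol frequencies are within
$\delta$ of $P$. Below, the constants in $O(\delta)$ depend only on
$\abs{\mc{X}}$.

\emph{Two words:} Let $H$ and $G$ be given by Lemma~\ref{lem:potential} for the
pairs $(u_1,u_2)$ and $(u_1,\check u_2)$. On $(0,L)^2$, define
\[
\Phi(s,t)\defeq\bigl(H(s,t),\,G(s,L-t)\bigr).
\]
This map is injective. Indeed, two distinct points that are comparable in the
coordinatewise order differ in the first component of $\Phi$, and two
incomparable points differ in the second.

When $s$ and $t$ are at distance more than $\varepsilon$ from $\Z$, the
arithmetic--geometric mean inequality and property 3 give
\[
\abs{\det D\Phi}
=\partial_1H\,\partial_2G+\partial_2H\,\partial_1G
\geq2B\bigl(u_1(s),u_2(t)\bigr)^2.
\]
By property 2, the image of $\Phi$ lies within distance $3\delta L$, in each
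coordinate, of the image of the square under the affine map
$(s,t)\mapsto(g\,(s+t),\,\check g\,(s+L-t))$. The latter image is a possibly
degenerate parallelogram of area $2g\check gL^2$ and diameter $O(L)$. Since
$\Phi$ is injective, the change-of-variables formula gives
\[
\int_{(0,L)^2}\abs{\det D\Phi}\leq\bigl(2g\check g+O(\delta)\bigr)L^2.
\]
Combining the last two displays and letting $\varepsilon\to0$ shows that
\[
g\check g+O(\delta)
\geq\frac1{L^2}\int_0^L\!\!\int_0^LB\bigl(u_1(s),u_2(t)\bigr)^2\,ds\,dt
=S_2(P)^2+O(\delta).
\]
Letting $\delta\to0$ proves the first inequality.

\emph{Three words:} Let $H^{12},H^{23},H^{31}$ be given by
Lemma~\ref{lem:potential} for the pairs $(u_1,u_2)$, $(u_2,u_3)$, and
$(u_3,u_1)$. On $(0,L)^3$, define
\[
\Phi(s_1,s_2,s_3)\defeq
\bigl(H^{12}(s_1,s_2),\,H^{23}(s_2,s_3),\,H^{31}(s_3,s_1)\bigr).
\]
Suppose that two points have the same image, and let $\Delta_1,\Delta_2,\Delta_3$
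be their coordinate differences. By property 1, any two of the $\Delta_i$ are
either both zero or of opposite signs. Three real numbers cannot have pairwise
opposite signs, so all three are zero. Thus $\Phi$ is injective.

Both terms of its Jacobian determinant are positive. When each $s_i$ is at
distance more than $\varepsilon$ from $\Z$,
\begin{align*}
\det D\Phi
&=\partial_1H^{12}\,\partial_1H^{23}\,\partial_1H^{31}
+\partial_2H^{12}\,\partial_2H^{23}\,\partial_2H^{31}\\
&\geq2B\bigl(u_1(s_1),u_2(s_2)\bigr)B\bigl(u_2(s_2),u_3(s_3)\bigr)
B\bigl(u_3(s_3),u_1(s_1)\bigr).
\end{align*}
In each coordinate, $\Phi$ is within $3\delta L$ of the linear map
$g\cdot(s_1+s_2,\,s_2+s_3,\,s_3+s_1)$, which has determinant $2g^3$. The image of
$\Phi$ therefore has volume at most $(2g^3+O(\delta))L^3$. Integrating the
determinant and letting $\varepsilon\to0$ as before gives
$g^3\geq S_3(P)^3-O(\delta)$. Letting $\delta\to0$ proves the second
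inequality.\hfill\IEEEQED

\begin{remark}
If $\nu$ is invariant under time reversal, then $g(\nu)=\check g(\nu)$, and so
$g(\nu)\geq S_2$. By Theorem~\ref{thm:plain}, the Poisson-repeat channel can
therefore have $E_0>\Erev$ only through an irreversible source with
$g(\nu)<S_2<\check g(\nu)$. We leave open for which $W$ such a source exists.
\end{remark}

\appendices
\section{Proof of Lemma~\ref{lem:bclower} for the Deletion Channel}
\label{apx:deletion}

First let $u$ and $v$ be words of arbitrary lengths with total length $N$. The
output for $u$ is empty with probability $(1-\mu)^{\abs{u}}$. It is the single
symbol $y$ with probability at least $\mu(1-\mu)^{\abs{u}}\int W(y|u(s))\,ds$.
Applying the Cauchy--Schwarz inequality to an arbitrary alignment shows that
\[
\sum_y\Bigl(\int W(y|u(s))\,ds\int W(y|v(t))\,dt\Bigr)^{1/2}\geq\sigma(u,v).
\]
Hence $\rho(u,v)\geq(1-\mu)^{N/2}(1+\mu\sigma(u,v))$. We have
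$-\ln(1-\mu)\leq\mu+\mu^2$ for $\mu\leq1/2$, as well as $\ln(1+a)\geq a-a^2/2$
for $a\geq0$ and $\sigma(u,v)\leq N/2$. Therefore,
\begin{equation}
\label{eq:short}
-\ln\rho(u,v)\leq\mu\bigl(N/2-\sigma(u,v)\bigr)+\mu^2N^2.
\end{equation}

Now let $u,v\in\mc{X}^L$, and put $\ell\defeq\mu^{-2/3}\geq1$. Represent an
alignment by a monotone path from $(0,0)$ to $(L,L)$ that follows the diagonal of
each rectangle $I_f\times I'_f$. Cut the path at its interior points $(s,t)$ for
which $s+t$ is a multiple of $\ell$. There are at most $2L/\ell$ cuts. Rounding
both coordinates of each cut down to an integer divides $(u,v)$ into pairs of
words $(u_j,v_j)$. Their total lengths satisfy $N_j\leq\ell+2\leq3\ell$ and
$\sum_jN_j=2L$.

By F1 and F4, each rounding loses at most $2\sqrt\ell$ in similarity. Thus
$\sum_j\sigma(u_j,v_j)$ is at least the value of the alignment minus
$4L/\sqrt\ell$. Inequality \eqref{eq:supermult} holds for words over the deletion
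channel as well. Summing \eqref{eq:short} over $j$ and optimizing over alignments
gives
\[
-\ln\rho(u,v)
\leq\mu\bigl(L-\sigma(u,v)\bigr)+\frac{4\mu L}{\sqrt\ell}+6\mu^2\ell L
=\mu\bigl(L-\sigma(u,v)\bigr)+10\mu^{4/3}L,
\]
as claimed.\hfill\IEEEQED

\end{document}
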